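# Exact nonlinear spin waves in a high-spin ultracold Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the nonlinear collisionless kinetic equation for planar spin waves in a Fermi gas of arbitrary spin, with SU(N)-symmetric interactions and a flat axial potential. A matrix factorization reduces it to free flight for any initial texture. For periodic textures, including a gas in a box, we prove under a nondegeneracy condition that the motion becomes quasi-periodic, with frequencies and mean currents fixed by one harmonic function. For nematic $s=3/2$ states this gives explicit formulas from the linear to the strongly nonlinear regime. For a harmonic trap we derive the conditions for reversing the counterflow at small and at large gradients.

---

Exchange between identical atoms lets a dilute gas carry spin waves [1], as seen in trapped bosons and fermions with two internal states [2]. Heinze *et al.* [3] extended these studies to $s=3/2$. They followed the frequency into the nonlinear regime and reversed the current of two components by changing the initial coherences. Their nonlinear results were described numerically. Their analytical frequency assumes SU(N) symmetry, small amplitude and a truncation to the lowest moments [4]. A more recent kinetic theory for arbitrary spin is also solved by linearization [5]. Analytical nonlinear results exist for reduced models, namely the hydrodynamic limit for $s=1/2$ [6] and collective-spin models [7]. The latter have no spatial variable, and their dynamical phases follow from the complex roots of a Lax vector [8]. Their SU(N) versions have been explored in Ref. [9].

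In this letter we solve the inhomogeneous kinetic equation itself, for every spin and without linearization, moment truncation or a collective-spin approximation. The solution applies to flat axial potentials, as realized in box traps [10]. We use it to determine the long-time dynamics and to obtain exact nonlinear frequencies and counterflow currents for the gradient excitation of Ref. [3]. We then treat the harmonic trap in two limits.

Our method draws on ideas from other fields. For finitely many velocities, the linear system below is of the type introduced for chiral fields and 1+1 Gaudin models [11]. Krichever solved chiral fields by a nonlinear d'Alembert formula [12]. Absorbing exponential growth into a harmonic function goes back to Ref. [13]. To our knowledge, these ideas have not been applied to the spin kinetic equation with its continuum of velocities.

We describe the gas by a Hermitian $N\times N$ Wigner function $W(z,v,t)$, where $N=2s+1$ and $v$ is the axial velocity. For equal scattering lengths, Eq. (1) of Ref. [3] becomes

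$$
(\partial_t+v\partial_z-\omega_z^2z\,\partial_v)W=ig[\rho,W],\qquad \rho=\int W\,dv . \tag{1}
$$

The current is $j=\int vW\,dv$. We take $g>0$, since transposing $W$ reverses the sign of $g$. The initial state is bounded and Lipschitz continuous, and it vanishes for $|v|\ge v_0$. Here $v_0$ is the Fermi velocity at zero temperature and an arbitrarily large cutoff otherwise. We first set $\omega_z=0$.

For $\lambda$ in the upper half-plane, define a matrix $\Psi(z,t,\lambda)$ by

$$
\partial_z\Psi=-igA\Psi,\qquad \partial_t\Psi=ig(\rho+\lambda A)\Psi,\qquad A=\int\frac{W\,dv}{v-\lambda}, \tag{2}
$$

with $\Psi(0,0,\lambda)=1$. Real arguments denote limits from above. The matrix $\Psi_0(z,\lambda)=\Psi(z,0,\lambda)$ follows from the initial state by a linear ordinary differential equation.

Our first result is that *the positive matrix $H=\Psi^\dagger\Psi$ streams freely*:

$$
H(z,t,v)=\Psi_0(z-vt,v)^\dagger\,\Psi_0(z-vt,v). \tag{3}
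$$

*At each $(z,t)$, $H$ determines $\Psi$ through a linear equation that always has a unique solution. The solution of Eq. (1) is*

$$
W(z,v,t)=Y\,W(z-vt,v,0)\,Y^\dagger,\qquad Y=\Psi(z,t,v)\,\Psi_0(z-vt,v)^{-1}. \tag{4}
$$

The unitary matrix $Y$ is the spin rotation that an atom accumulates during its flight. Section S1 gives it as a convergent series, with no self-consistency condition and no reference to intermediate times.

To find the long-time behavior, consider textures that repeat up to a fixed unitary matrix, $W(z+\ell)=RW(z)R^\dagger$. This class contains rings and periodically perturbed spirals. It also contains a box of length $d$ with reflecting walls, which unfolds to a ring of length $\ell=2d$ through $W(-z,-v)=W(z,v)$.

The eigenvalues $e^{\ell\kappa}$ and eigenprojectors $\Pi$ of $T(\lambda)=R^\dagger\Psi_0(\ell,\lambda)$ live on an $N$-sheeted Riemann surface $\mathcal R$ over the upper half-plane. We denote the points above $\lambda=\infty$ by $\infty_m$ and the projectors there by $\Pi_m$. We call the initial state *noncritical* if two conditions hold:

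- The eigenvalues are distinct for real $|\lambda|\le v_0$.
- At each degeneracy $\lambda_0$ above the real axis, $\Pi=o(|\lambda-\lambda_0|^{-1})$. Ordinary square-root branch points satisfy this.

Let $h$ be the bounded harmonic function on $\mathcal R$ with boundary value $v\,\mathrm{Re}\,\kappa$, and let $h\simeq h_m/y$ at $\lambda=iy\to\infty_m$.

Our second result is that *for every noncritical state, all phase-space averages of $W$ approach quasi-periodic functions of time. The frequencies are the fluxes*

$$
\Omega_\Gamma=\int_\Gamma\partial_\perp h\,|d\lambda| \tag{5}
$$

*through closed loops $\Gamma$ and through paths joining two points $\infty_m$. The transported spin is*

$$
\int_0^t j(z,t')\,dt'=\frac tg\sum_m h_m\Pi_m+O(1). \tag{6}
$$

Finitely many fluxes generate all others. In the resonant case defined in S2, the precession frequencies $g\,\mathrm{Tr}(\Pi_m\bar\rho)$ must be added, where $\bar\rho$ is the initial density matrix averaged over one period. Otherwise, paths describe rigid global spin rotations and loops describe changes in the shape of the texture. No smallness of the excitation is assumed.

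We now apply this to the protocol of Ref. [3], in which a gradient pulse imprints a wave number $k>0$:

$$
W(z,v,0)=F(v)\,e^{-ikzS_z}Me^{ikzS_z}. \tag{7}
$$

Here $F\ge0$ is even and nonincreasing in $|v|$. For a balanced mixture after an rf pulse, $M$ is a projector. We write $n_0=\int F\,dv$ and $G(\lambda)=\int F\,dv/(v-\lambda)$. For $s=3/2$ we use two commuting sets of Pauli matrices, with $S_z=\tau_z+\sigma_z/2$, and consider the nematic states with equal populations

$$
M=\tfrac12\left(1+\sqrt{1-\beta}\,\tau_z\sigma_x+\sqrt\beta\,\tau_x\right). \tag{8}
$$

Since $\sqrt3\,\tau_z\sigma_x=\{S_z,S_x\}$ and $\sqrt3\,\tau_x=S_x^2-S_y^2$, the parameter $\beta$ is the weight of the $\Delta m=2$ coherences.

Consider first a box and $\beta=0$, where the problem splits into two $2\times2$ blocks. The case $\beta=1$ follows by doubling $k$. Define $q(\lambda)$ by

$$
\sin\frac q2=\frac{x\sin u}{u},\qquad x=\frac{gdG(\lambda)}{2},\qquad u^2=x^2+\frac{k^2d^2}{4}. \tag{9}
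$$

Branch points occur only where $\sin(q/2)=\pm1$. Suppose that the blocks are noncritical and have a single pair of branch points, $\lambda_1$ and $-\bar\lambda_1$. Each block then settles into an undamped standing wave that precesses about its total spin at the frequency

$$
\Omega_{\rm box}=\frac1{\pi d}\left|\int\frac{v^2\,\mathrm{Im}\,q(v)}{|v^2-\lambda_1^2|}\,dv\right|. \tag{10}
$$

The total spin is transverse, so the precession appears in the populations. Equation (10) is the exact box counterpart of the gradient-dependent frequency in Fig. 3(a) of Ref. [3]. At zero temperature and small $k$, there is a single pair when $\pi<gd|G(v_0)|<3\pi$. With more pairs, Eq. (5) applies.

The high-spin character is strongest for $0<\beta<1$, where all four components are coupled. We solve this case for an extended uniform gas. The branch points $2ia$, $\lambda_1$ and $-\bar\lambda_1$ are fixed by

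$$
\frac gkG(2ia)=\frac{2i}{\sqrt{4-3\beta}},\qquad \frac gkG(\lambda_1)=\sqrt3\left(i\sqrt\beta-\sqrt{1-\beta}\right). \tag{11}
$$

We exclude only the threshold gradients at which a solution lies on the real axis. The first equation has no solution for $k>\frac\pi2gF(0)\sqrt{4-3\beta}$, and we then set $a=0$. The time-averaged current of component $m$ is

$$
\bar J_m=\frac{gn_0^2}{k}C_m-\frac kg\theta_m,\qquad C_m=\sum_{n\ne m}\frac{|M_{mn}|^2}{m-n}. \tag{12}
$$

Here $C_{3/2}=(2-\beta)/8$, $C_{1/2}=(3\beta-2)/8$ and $\bar J_{-m}=-\bar J_m$.

If $\lambda_1$ does not exist, then $\theta_{3/2}=-\theta_{1/2}=a^2$. Otherwise write $\lambda_1=\xi_1-a^2/\xi_1$, with $\xi_1=re^{i\alpha}$ and $r>a$. Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of modulus $\sin\alpha$, and let $\Lambda=(r^2-3a^2)(2\mathsf E/\mathsf K-1)$. Then

$$
\theta_{1/2}=\frac{a^2-r^2\cos2\alpha+\Lambda}{2},\qquad 
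\theta_{3/2}=\frac{a^2\,(3r^2-3a^2\cos2\alpha-\Lambda)}{2r^2}. \tag{13}
$$

In this case $\mathcal R$ contains a loop, with frequency

$$
\Omega=\frac{\pi k\,|r^2-3a^2|}{r\,\mathsf K}. \tag{14}
$$

Whenever $\Omega\neq0$, the state keeps oscillating in a way that no rotating spin frame removes. A spin-1/2 spiral of the form (7) has no such mode. For small gradients,

$$
\Omega\simeq\frac{\pi\sqrt{12-9\beta}}{\mathsf K}\,\frac{k^2\langle v^2\rangle}{gn_0},\qquad \sin^2\alpha\to\frac{\beta}{4-3\beta}, \tag{15}
$$

where $\langle v^2\rangle=\int v^2F\,dv/n_0$. These formulas describe the ideal spiral. A periodic perturbation, which may grow [14], changes $T$ and must be included in Eqs. (5) and (6).

Finally, we restore the harmonic trap. We take a stationary $F(z,v)$ of bounded support in Eq. (7) and allow any spin and any projector $M$. At fixed time, the dipole moments $Z_m=\int z\rho_{mm}\,dz$ obey

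$$
Z_m=kD_m\,\chi(t)+O(k^2),\qquad D_m=\sum_n(m-n)|M_{mn}|^2, \tag{16}
$$

for $k\to0$, where $\chi$ does not depend on $m$, $M$ or $s$. For $k\to\infty$ and $0<t<\pi/\omega_z$,

$$
Z_m=\frac{gC_m}{k\omega_z}\,\sin\omega_zt\int n_0(z)^2dz+O(k^{-3/2}). \tag{17}
$$

The two limits weight the coherences differently. Take $s=3/2$ with equal populations, let $c=2|M_{1/2,-1/2}|$ as in Ref. [3], and write $|M_{1/2,-3/2}|^2=\beta(1-c^2)/4$. The motion of $|1/2\rangle$ reverses relative to that of $|3/2\rangle$ at

$$
\frac{c^2}{1-c^2}=1-3\beta\quad(k\to0),\qquad \frac{c^2}{1-c^2}=1-\tfrac32\beta\quad(k\to\infty). \tag{18}
$$

Both conditions require $c\le1/\sqrt2$. The reported value $c\approx0.5$ lies in this range, although we have made no quantitative comparison with the data. For the nematic states (8) with $1/3<\beta<2/3$, Eq. (18) predicts that the gradient alone reverses the counterflow.

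In conclusion, we have reduced nonlinear spin waves of arbitrary spin to free flight followed by a linear factorization, and we have derived their long-time frequencies and currents. The results are exact for Eq. (1), which omits collisions, differences between scattering lengths, and higher semiclassical orders such as the recoil from the gradient pulse. For the harmonic trap we have obtained only the limits (16) and (17). An exact treatment of intermediate gradients in that geometry remains open.

## Supplemental Information

**This supplement derives the exact solution (S1) and its long-time behavior (S2). It then evaluates them for the box (S3) and the nematic spiral (S4). The harmonic trap is treated in (S5).**

## S1. Exact solution of the kinetic equation

Along each free trajectory, Eq. (1) conjugates $W$ by a unitary matrix, so $\|W\|$ is conserved. Picard iteration and Gronwall's inequality therefore give a unique global solution, which is Lipschitz on bounded time intervals.

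Set $B=\rho+\lambda A=\int vW\,dv/(v-\lambda)$. Dividing Eq. (1) by $v-\lambda$ and integrating gives

$$
\partial_tA+\partial_zB=ig[\rho,A]=ig[B,A].
$$

This is the compatibility condition of Eqs. (2). Hence $\Psi$ exists, is invertible, and is analytic in $\lambda$ outside $[-v_0,v_0]$. It is continuous up to this interval because $W$ is Lipschitz. At infinity,

$$
\Psi=1+\Psi_1/\lambda+\dots,\qquad \partial_z\Psi_1=ig\rho,\qquad\partial_t\Psi_1=-igj. \tag{S1}
$$

On the real axis, the Plemelj formula gives $A-A^\dagger=2\pi iW$ and $B-B^\dagger=2\pi ivW$. Therefore

$$
\partial_zH=2\pi g\,\Psi^\dagger W\Psi,\qquad \partial_tH=-2\pi gv\,\Psi^\dagger W\Psi. \tag{S2}
$$

Thus $(\partial_t+v\partial_z)H=0$. This is Eq. (3), and it shows that $Y$ is unitary. Differentiating Eq. (3) in $z$ and using Eq. (S2) gives Eq. (4). Equation (S2) also shows that $H=1$ for $|v|\ge v_0$.

It remains to recover $\Psi$ from $H$ at fixed $(z,t)$. Let $P_+$ be the orthogonal projector of $L^2(dv)$ onto the Hardy space of the upper half-plane. The function $\phi=\Psi^{-1}-1$ lies in this space, while $P_+(\Psi^\dagger-1)=0$. The identity $H\Psi^{-1}=\Psi^\dagger$ therefore yields

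$$
P_+(H\phi)=-P_+(H-1).
$$

The matrix $H$ is continuous, positive definite, and equal to $1$ at large $|v|$. Hence $0<c_1\le H\le c_2$, and the operator $P_+H$ on the Hardy space obeys the same bounds. The unique solution is the geometrically convergent series

$$
\Psi^{-1}=1-\frac1{c_2}\sum_{l\ge0}\Big(1-\frac{P_+H}{c_2}\Big)^lP_+(H-1). \tag{S3}
$$

## S2. Long-time dynamics

### The spectral surface

The periodicity of $W$ persists in time, so $\Psi(z+\ell,t)=R\Psi(z,t)T$. For real $|\lambda|>v_0$, including infinity, $T$ is analytic and unitary. Such a family has analytic eigenvalues and analytic orthogonal eigenprojectors, even at crossings [15].

For a noncritical state, the zeros of the discriminant can accumulate neither there nor on $[-v_0,v_0]$. Thus $\mathcal R$ is a finite bordered surface, possibly disconnected, with no branch point on its boundary.

For a holomorphic function $f$ on $\mathcal R$, write $f(T)=\sum_{\rm sheets}f\,\Pi$. This matrix is single-valued in $\lambda$, and noncriticality makes its singularities removable.

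### Uniform bounds and mean currents

Let $\vartheta$ be the multivalued holomorphic function with real part $h$, oriented so that $\int_\Gamma d\vartheta=i\Omega_\Gamma$. The boundary value of $h$ vanishes near $\infty_m$. By reflection, the branch of $\vartheta$ that vanishes there is $ih_m/\lambda+O(\lambda^{-2})$.

Choose a homology basis $\Gamma_p$ of loops and of paths between the points $\infty_m$. On an open Riemann surface, a holomorphic differential can have arbitrary periods, and a holomorphic function can take arbitrary values at finitely many points [16]. Hence there are differentials $\eta_p$, holomorphic up to and across the boundary, with $\int_{\Gamma_{p'}}\eta_p=\delta_{pp'}$.

Choose bounded real numbers $\varphi_p\equiv\Omega_{\Gamma_p}t\pmod{2\pi}$ and set

$$
f_\varphi=\exp\Big(-i\sum_p\varphi_p\int\eta_p\Big),\qquad e_t=e^{t\vartheta}f_\varphi,\qquad \Xi_t=\Psi\,e_t(T). \tag{S4}
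$$

Both $\vartheta$ and the integrals are continued along the same path from any point $\infty_m$. The function $e_t$ is single-valued, equals $1$ at every $\infty_m$, and satisfies $|e_t|=e^{th+O(1)}$. So $\Xi_t$ and its inverse are analytic in the upper half-plane, and $\Xi_t(\infty)=1$.

Locally on the real axis, let $\psi$ be a continuous matrix of eigenvectors of $T$. We regard functions on $\mathcal R$ as diagonal matrices in this basis. Floquet's theorem gives

$$
\Psi_0(z')\psi=P(z')e^{z'\kappa},\qquad P(z'+\ell)=RP(z').
$$

Define $\varepsilon=i(\vartheta-\lambda\kappa)$. The boundary condition on $h$ makes $\varepsilon$ real on the real axis, so it is analytic across it. With $b=\psi f_\varphi^{-1}e^{-z\kappa}$, Eq. (3) becomes

$$
(\Xi_tb)^\dagger(\Xi_tb)=e^{it\varepsilon}\,(P^\dagger P)(z-vt)\,e^{-it\varepsilon}. \tag{S5}
$$

The matrix $P^\dagger P$ is periodic and positive definite. Thus $\Xi_t^{\pm1}$ are bounded on the real axis, uniformly in $t$ and in $0\le z\le\ell$. The maximum principle extends these bounds to the half-plane.

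Near infinity, $\Psi e^{t\vartheta}(T)$ is unitary for real $\lambda$. Reflection then bounds $\Xi_t$ in a full neighborhood of infinity. Its $1/\lambda$ coefficient is therefore bounded, which means

$$
\Psi_1+it\sum_mh_m\Pi_m=O(1).
$$

Together with Eq. (S1), this proves Eq. (6).

### Convergence

Take a sequence $t\to\infty$ along which the phases $\varphi_p$ and $gt\,\mathrm{Tr}(\Pi_m\bar\rho)$ converge modulo $2\pi$, and choose convergent representatives. By Montel's theorem, a subsequence has $\Xi_t^{\pm1}\to\Xi^{\pm1}$. The convergence is locally uniform in the half-plane, uniform near infinity, and weak on the real axis. We show that $\Xi$ depends only on the limiting phases.

Changing the branch of $\kappa_i$ shifts $\varepsilon_i'$ by a multiple of $2\pi/\ell$. Near every real point, apart from isolated ones, we can therefore choose branches and labels such that

$$
\varepsilon_1'\ge\dots\ge\varepsilon_N'>\varepsilon_1'-2\pi/\ell. \tag{S6}
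$$

On a small interval $I$, each sign $\ge$ is either strict or an identity. We call the state *resonant* if an identity occurs.

In that case $\varepsilon_i-\varepsilon_j$ is constant. To evaluate it, take the branches of $\vartheta$ continued along the real axis from $+\infty$. Equation (S1) gives $\kappa_m=\kappa_m(\infty)+ig\,\mathrm{Tr}(\Pi_m\bar\rho)/\lambda+\dots$, so the constant is $g\,\mathrm{Tr}[(\Pi_i-\Pi_j)\bar\rho]$.

We now use the factorization theorem for positive definite periodic matrices with absolutely convergent Fourier series [17]. It applies because $P$ is continuously differentiable in $z'$, and it gives

$$
P^\dagger P=U^\dagger U,\qquad U(z')=\sum_{l\ge0}U^{(l)}e^{-2\pi ilz'/\ell}.
$$

Here $U^{(0)}$ is upper triangular with positive diagonal, and $U^{-1}$ has the same form. Both series converge absolutely and depend continuously on $v$ in that norm.

With $U_t=e^{it\varepsilon}U(z-vt)e^{-it\varepsilon}$, Eq. (S5) reads

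$$
\big(\Xi_t\,b\,U_t^{-1}\big)^\dagger=U_t\,b^{-1}\,\Xi_t^{-1}. \tag{S7}
$$

Each term of $U_t^{\pm1}$ carries a factor $e^{it\Phi}$ with $\Phi=\varepsilon_i-\varepsilon_j+2\pi lv/\ell$. By Eq. (S6), either $\Phi'>0$, or $l=0$ and $\Phi$ is constant.

If $\Phi'>0$, then $e^{it\Phi}\Xi_t^{\pm1}$ is bounded and analytic in a thin rectangle above $I$ and tends to zero inside it. By Cauchy's theorem its integral over any subinterval of $I$ tends to zero, so its weak limit vanishes. The remaining terms of $U_t^{\pm1}$ are block diagonal. They converge to mutually inverse matrices $U_\infty^{\pm1}$ that are fixed by the limiting phases. The weak limit of Eq. (S7) therefore gives, almost everywhere,

$$
(\Xi b)^\dagger(\Xi b)=U_\infty^\dagger U_\infty. \tag{S8}
$$

Let $\Xi'$ be another limit with the same phases. Then $\Xi'\Xi^{-1}$ and its inverse are bounded, analytic, and unitary on the real axis. Both have norm at most one, so $\Xi'\Xi^{-1}$ is unitary everywhere and hence constant. It equals $1$ at infinity, so $\Xi'=\Xi$.

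Any weak limit $W_\infty$ of $W$ along the sequence satisfies $\partial_z\Xi=-igA_\infty\Xi$. This determines its Cauchy transform $A_\infty$ and hence $W_\infty$. Every phase-space average thus converges whenever the phases do, to a value that depends only on their limit. By compactness of the torus of phases, the average differs from a continuous function of the phases by $o(1)$. This is the stated quasi-periodicity.

### Paths and loops

For a nonresonant state, $U_\infty$ is diagonal and independent of the phases. Compare limits with phases $\varphi$ and $\varphi'$, and put $f=f_{\varphi'}/f_\varphi$.

If the loop phases agree, $f$ is single-valued. By Eq. (S8) and the uniqueness argument, $\Xi'=Q\,\Xi f(T)$ with the constant unitary matrix $Q=\sum_mf(\infty_m)^{-1}\Pi_m$. Hence $W_\infty'=QW_\infty Q^\dagger$, and the path phases act as rotation angles.

Conversely, suppose $W'_\infty=QW_\infty Q^\dagger$ for a constant unitary $Q$ that commutes with $R$. Then $\Xi^{-1}Q^\dagger\Xi'$ is independent of $z$ and commutes with $T$. Its eigenvalue is a single-valued holomorphic function on $\mathcal R$, bounded together with its inverse. By Eq. (S8) it has boundary modulus $|f|$, so it is a constant multiple of $f$ on each component. Thus $f$ is single-valued and the loop phases agree. A running loop phase therefore cannot be removed by such a rotation.

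## S3. Standing wave in a box

For a block with $M=(1+\sigma_x)/2$, the unfolded phase has slope $k$ on one half of the ring and $-k$ on the other. The second block differs only by conjugation with $\sigma_z$. Solving Eq. (2) on each half gives

$$
T=e^{-2ix}\,e^{-i(kd\sigma_z/2+x\sigma_x)}\,e^{i(kd\sigma_z/2-x\sigma_x)}.
$$

Half the trace of $e^{2ix}T$ is $1-2x^2\sin^2u/u^2=\cos q$. Hence $\kappa_\pm=-i(2x\pm q)/\ell$, with $q$ as in Eq. (9).

Since $\sin(q/2)$ is entire in $x$, branching requires $\cos(q/2)=0$. For small $k$, these points lie just above $x=\pm\pi/2,\pm3\pi/2,\dots$. At zero temperature, the closure of the range of $x(\lambda)$ meets the real axis in $|x|\le gd|G(v_0)|/2$. This gives the stated range for a single pair.

With one pair, $\mathcal R$ is the surface $\nu^2=(\lambda^2-\lambda_1^2)(\lambda^2-\bar\lambda_1^2)$. The symmetry $\lambda\to-\bar\lambda$ conjugates $\cos q$, and $e^{iq}$ is real at $\lambda=0$. Therefore $\mathrm{Im}\,q(v)$, continued along the real axis, is even.

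The part of $h$ that is common to both sheets carries no flux. By the Plemelj formula, the remainder is the real part of

$$
\vartheta_o=\frac{\nu}{\pi i\ell}\int\frac{v\,\mathrm{Im}\,q(v)\,dv}{|v^2-\lambda_1^2|\,(v-\lambda)}.
$$

This function is single-valued on $\mathcal R$, so the loop flux vanishes. The evenness of $\mathrm{Im}\,q$ makes it finite at the two points at infinity, with values $\pm i\Omega_{\rm box}/2$. This proves Eq. (10).

The state is nonresonant. Indeed, suppose that $\varepsilon_+-\varepsilon_-=2i\vartheta_o-2\lambda q/\ell+\text{const}$ had constant slope. Continuation around $\lambda_1$ would give the slope $-2q(\lambda_1)/\ell$, while continuation to infinity would give $-2q(\infty)/\ell$. But $q(\lambda_1)$ is an odd multiple of $\pi$ and $q(\infty)$ an even one.

By S2, the final motion is therefore a rigid rotation about the axis defined by the $\Pi_m$. By Eq. (S1), this is the axis of the total spin. The rotation acts nontrivially, since otherwise $\Xi T\Xi^{-1}$ would be diagonal and could not have branch points.

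As a check, $k\to0$ gives $\mathrm{Im}\,q=\pi gdF$ and $g|G(\lambda_1)|=\pi/d$. Equation (10) becomes $g\int v^2F\,dv/(\lambda_1^2-v^2)$, which is the frequency of the linearized equation (S12) at wave number $\pi/d$.

## S4. Nematic spiral for s = 3/2

### Reduction and branch points

For the uniform spiral,

$$
\Psi_0=e^{-ikzS_z}e^{ikz(S_z-\zeta M)},\qquad \zeta=gG(\lambda)/k.
$$

Any period $\ell$ is allowed, and we take it small. Then $\kappa=ik\mu$, where $\mu$ is an eigenvalue of $S_z-\zeta M$.

The function $\mathrm{Im}\,\varepsilon=h+k\,\mathrm{Im}(\lambda\mu)$ is harmonic and vanishes on the boundary. By the maximum principle it is fixed by the leading term of

$$
\varepsilon/k=m\lambda+\text{const}+\theta_m/\lambda+\dots\quad\text{at }\infty_m. \tag{S9}
$$

This expansion defines $\theta_m$. The slopes $km$ are distinct, so the state is nonresonant for small $\ell$.

Perturbation theory gives $\mu=m-\zeta M_{mm}+\zeta^2C_m+\dots$, and $\zeta=-gn_0/(k\lambda)+O(\lambda^{-3})$. Hence $h_m=g^2n_0^2C_m/k-k\theta_m$, and Eq. (6) gives Eq. (12).

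The map $G$ is one-to-one. Indeed, $\lambda G'=\int vF'\,dv/(v-\lambda)$ has negative imaginary part. As a function of $\log\lambda$ on a convex strip, $G$ thus has its derivative in a half-plane, which implies injectivity. By symmetry, $G$ maps the imaginary axis onto $(0,i\pi F(0))$ and the first quadrant into the second.

For $s=1/2$, the discriminant of $S_z-\zeta M$ is a real quadratic in $\zeta$. There is then at most one branch point, and hence no loop.

For the states (8), set $X=S_z-\zeta(M-\tfrac12)$. Then

$$
X^2=\frac{5+\zeta^2}4+\tau_z\sigma_z-\zeta\sqrt{1-\beta}\,\sigma_x-\frac\zeta2\sqrt\beta\,\tau_x\sigma_z.
$$

The last three matrices anticommute, and $\mathrm{Tr}X=\mathrm{Tr}X^3=0$. The eigenvalues of $X$ are therefore the four roots of

$$
\Big(\mu+\frac\zeta2\Big)^2=\frac{5+\zeta^2}{4}\pm\sqrt{1+\frac{4-3\beta}4\zeta^2}. \tag{S10}
$$

The inner root vanishes at $\zeta=2i/\sqrt{4-3\beta}$. This joins sheet $3/2$ to $1/2$ and sheet $-3/2$ to $-1/2$. The right-hand side vanishes at $\zeta=\sqrt3(i\sqrt\beta\pm\sqrt{1-\beta})$. Since $\mathrm{Re}(5+\zeta^2)>0$ there, this happens for the lower sign with the principal root, that is, on the sheets $\pm1/2$.

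These are all the degeneracies with $\mathrm{Im}\,\zeta\ge0$, and each is of square-root type. This proves Eq. (11) and noncriticality away from the thresholds.

### Currents and frequency

If $\lambda_1$ is absent, then $\varepsilon/k=\lambda\pm\frac12\sqrt{\lambda^2+4a^2}$ on the sheets $3/2$ and $1/2$, up to a real constant. Hence $\theta_{3/2}=-\theta_{1/2}=a^2$.

If $\lambda_1$ is present and $a>0$, the substitution $\lambda=\xi-a^2/\xi$ unfolds the inner root. The surface becomes

$$
\nu^2=(\xi^2-\xi_1^2)(\xi^2-\bar\xi_1^2),\qquad \mathrm{Im}\,\xi>0,
$$

with the sheets $\pm1/2$ at $|\xi|>a$. Let $\nu\simeq\xi^2$ at $\infty_{1/2}$. Along the imaginary $\xi$ axis, $\nu$ and $\mu+\zeta/2$ are real and nonzero. It follows that $\infty_{3/2}$ is the point $\xi=0$, $\nu=-r^2$. We claim that

$$
\frac{d\varepsilon}k=\frac{\xi^2-\Lambda-3a^2r^2/\xi^2}{2\nu}\,d\xi. \tag{S11}
$$

This differential is real on both boundary circles, has no residues, and has the leading terms (S9). It remains to check that $\mathrm{Im}\,\varepsilon$ takes the same value on both circles. On $\xi=re^{i\phi}$,

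$$
\frac{d\varepsilon}k=\pm\frac{i\left[(r^2-3a^2)\cos2\phi-\Lambda\right]-(r^2+3a^2)\sin2\phi}{4r\sqrt{\sin^2\alpha-\sin^2\phi}}\,d\phi.
$$

The arc $0\le\phi\le\alpha$, traversed on both sheets, joins the two circles. With the weight $(\sin^2\alpha-\sin^2\phi)^{-1/2}$, the integrals of $1$ and $\cos2\phi$ over this arc are $\mathsf K$ and $2\mathsf E-\mathsf K$. The imaginary part therefore vanishes for the stated $\Lambda$, which proves the claim.

Expanding Eq. (S11) at $\infty_{1/2}$ and $\infty_{3/2}$ gives, up to constants,

$$
\frac\varepsilon k\simeq\frac\xi2+\frac{\Lambda-r^2\cos2\alpha}{2\xi},\qquad 
\frac\varepsilon k\simeq-\frac{3a^2}{2\xi}+\frac{\Lambda+3a^2\cos2\alpha}{2r^2}\,\xi.
$$

Rewriting these in terms of $\lambda$ gives Eq. (13). For $a=0$, the sheets $\pm3/2$ detach, with $\theta_{\pm3/2}=0$, and the same calculation holds on the other two.

The loop is the arc $\alpha\le\phi\le\pi-\alpha$ traversed on both sheets. Because $\lambda\mu$ is single-valued, its frequency is $|\oint d\varepsilon|$. The term $\sin2\phi$ drops out by symmetry, leaving

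$$
\Omega=\frac{2k|r^2-3a^2|}{r\mathsf K}\,(\mathsf E\mathsf K'+\mathsf E'\mathsf K-\mathsf K\mathsf K'),
$$

where primes denote the complementary modulus. By Legendre's relation the bracket equals $\pi/2$, which gives Eq. (14).

For small $k$, measure velocities in units of $gn_0/k$. Inverting $G$ gives $\lambda^2=\zeta^{-2}+2\langle v^2\rangle+\dots$. At leading order,

$$
a^2=\frac{4-3\beta}{16},\qquad \xi_1=\frac{\sqrt3}4\left(2\sqrt{1-\beta}+i\sqrt\beta\right).
$$

Thus $r^2=3a^2$ and $\theta_m=C_m$, so the $1/k$ terms in Eq. (12) cancel, as they must. At the next order, $a^2$ shifts by $-\langle v^2\rangle/2$ and $\xi_1$ by $\langle v^2\rangle/(2\lambda_1)$. This gives $r^2-3a^2=\frac34(4-3\beta)\langle v^2\rangle$ and hence Eq. (15).

## S5. Harmonic trap

### Small gradients

Let $\mathcal D$ be the transport operator in Eq. (1), and set $L=(1-M)S_zM$. For a projector $M$, we have $[S_z,M]=L-L^\dagger$ and $[M,L]=-L$. Therefore

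$$
W=F\left(M+k\phi L+k\bar\phi L^\dagger\right)+O(k^2),
$$

where the scalar function $\phi$ obeys

$$
\mathcal D\phi=-ig\Big(n_0\phi-\int F\phi\,dv\Big),\qquad \phi|_{t=0}=-iz. \tag{S12}
$$

This equation contains neither $M$ nor $s$. Since $M_{mm}=\sum_n|M_{mn}|^2$, we have $L_{mm}=D_m$. Equation (16) follows with $\chi=2\,\mathrm{Re}\iint zF\phi\,dz\,dv$.

### Large gradients

The first moments of Eq. (1) give

$$
\ddot Z_m+\omega_z^2Z_m=\mathcal F_m,\qquad \mathcal F_m=ig\int[\rho,j]_{mm}\,dz, \tag{S13}
$$

with $Z_m=\dot Z_m=0$ initially. Write $W=e^{-ikz_0S_z}we^{ikz_0S_z}$, where $z_0=z\cos\omega_zt-(v/\omega_z)\sin\omega_zt$ is constant along trajectories. With $K=(k/\omega_z)\sin\omega_zt$,

$$
\mathcal Dw=ig[V,w],\qquad V_{mn}=e^{-i(m-n)Kv}\tilde\rho_{mn},\qquad \tilde\rho_{mn}=\int e^{i(m-n)Kv}w_{mn}\,dv.
$$

Define $\tilde j$ in the same way with an extra factor $v$. Then $[\rho,j]_{mm}=[\tilde\rho,\tilde j]_{mm}$.

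Integration by parts gives $|(m-n)K\tilde\rho_{mn}|\le\int|\partial_vw_{mn}|\,dv$. The Lipschitz constant of $V$ is thus bounded by a $k$-independent multiple of that of $w$. By Gronwall's inequality, $w$ is Lipschitz uniformly in $k$ on bounded time intervals. Consequently $w=FM+O(t)$, and the off-diagonal elements of $\tilde\rho$ and $\tilde j$ are $O((1+K)^{-1})$.

Only these elements enter $\mathcal F_m$, so $\mathcal F_m=O((1+K)^{-2})$. For fixed $t<\pi/\omega_z$, times later than $k^{-1/2}$ therefore contribute $O(k^{-3/2})$ to $Z_m$.

At earlier times, replacing $w$ by $FM$ changes the force by $O(t/(1+K))=O(1/k)$, which again contributes $O(k^{-3/2})$. After this replacement, $\partial_K\tilde\rho_{mn}=i(m-n)\tilde j_{mn}$, and

$$
\mathcal F_m=-g\,\partial_K\int\sum_{n\ne m}\frac{|\tilde\rho_{mn}|^2}{m-n}\,dz.
$$

The impulse is thus $(g/k)C_m\int n_0^2\,dz+O(k^{-3/2})$, delivered within a time $k^{-1/2}$. Solving Eq. (S13) gives Eq. (17).

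For equal populations, $M^2=M$ implies $|M_{1/2,3/2}|^2=(1-\beta)(1-c^2)/4$. Hence

$$
4D_{1/2}=c^2-(1-c^2)(1-3\beta),\qquad 4C_{1/2}=c^2-(1-c^2)(1-\tfrac32\beta).
$$

Both $D_{3/2}$ and $C_{3/2}$ are positive, so Eq. (18) follows.
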